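# The cost of the ambient dimension in regression on unknown manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bickel and Li argued that regression of an $s$-smooth function on an unknown $d$-dimensional manifold in $\mathbb R^D$ has squared error of order $n^{-2s/(2s+d)}$ when $D$ is fixed. We determine the minimax integrated risk jointly in $n$ and $D$, for every $s>0$ and every manifold smoothness $\beta\ge1$. Our bounds match up to constants independent of $n$ and $D$, apart from a logarithmic factor at critical parameter values. In the worst case over $D$, the effective smoothness is $\min(s,2\beta,\beta+d/2)$. At a given point it is $\min(s,\beta)$, and a ridge-penalized local polynomial attains the resulting rate with a constant independent of $D$.

## 1. Setting and results

### 1.1 The model

Fix an integer $d\ge1$ and reals $s>0$, $\beta\ge1$, $K\ge2$. Put $k=\lceil s\rceil-1$ and $b=\lceil\beta\rceil-1$, and let $D\ge d$. **The constants $c,C$, and those implicit in $\asymp$, depend only on $(d,s,\beta,K)$.** We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|$ for the operator norm of a multilinear map.

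Let $\mathcal F$ be the set of $C^k$ functions $f:\mathbb R^D\to\mathbb R$ with
$$\|\nabla^jf\|\le1\quad(0\le j\le k),\qquad \|\nabla^kf(x)-\nabla^kf(x')\|\le|x-x'|^{s-k}.$$
Let $\mathcal C$ be the set of $C^b$ maps ("charts") $\phi:[0,1]^d\to\mathbb R^D$ with
$$\|\nabla^j\phi\|\le K\quad(1\le j\le b),\qquad \|\nabla^b\phi(t)-\nabla^b\phi(t')\|\le K|t-t'|^{\beta-b}.$$
Every chart is $K$-Lipschitz. Both classes are rotation invariant, and all statements about dependence on $D$ refer to this normalization.

We observe
$$X_i=\phi(Z_i),\qquad Y_i=f(X_i)+\xi_i,\qquad 1\le i\le n,$$
where the $(Z_i,\xi_i)$ are i.i.d., $\mathbb E[\xi_i\mid Z_i]=0$ and $\mathbb E[\xi_i^2\mid Z_i]\le1$. The minimax integrated risk is
$$R(n,D)=\inf_{\hat f}\ \sup\ \mathbb E\int(\hat f-f)^2\,dP_X .$$
The supremum is over $f\in\mathcal F$, $\phi\in\mathcal C$ and all such laws of $(Z,\xi)$.

For pointwise estimation only, we assume the design is *regular*: $|\phi(t)-\phi(t')|\ge|t-t'|/K$, and $Z$ has a density with values in $[1/K,K]$.

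### 1.2 Previous results

Bickel and Li [2, Theorem 2.1] state that ambient local linear regression has bias of order $h^2$ and variance of order $1/(nh^d)$ at an interior point of a $C^1$ chart. The statement is asymptotic with $D$ fixed, and they describe their calculations as semi-heuristic. Later work goes further in three directions.

* **Local methods.** Local linear estimators on smooth manifolds were analysed by Aswani, Bickel and Tomlin [1], by Cheng and Wu [5], and for functional predictors by Lin and Yao [11]. For $s\le1$, Kpotufe and Garg [10] obtain bounds in metric spaces, which do not involve $D$. Wang, Deb and Mukherjee [16] treat general $s$ on approximate manifolds with $D$ fixed.
* **Rough supports.** The integrated rate $n^{-2s/(2s+d)}$ is known for all $s$, up to logarithms, on Lipschitz manifolds and on sets with $d$-dimensional covering numbers [7, 9, 12, 13, 14]. The constants depend on $D$.
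* **Dependence on $D$.** Chen, Jiang, Liao and Zhao [4] prove a bound of order $(n^{-2s/(2s+d)}+D/n)\log^3n$ on smooth manifolds. Their constant depends on $\log D$ and on higher derivatives of the charts. Jiao, Shen, Lin and Huang [8] obtain prefactors polynomial in $D$.

To my knowledge, no earlier lower bound shows that the risk must grow with $D$, and the joint rate in $(n,D)$ was unknown whenever $s>\beta$.

### 1.3 New results

For an integer $N\ge1$, a real $p\in[1,\min(D,N)]$ and $1\le j\le k$, put
$$r_i=\min\Big\{1,\Big(\frac{pD^i}{N}\Big)^{1/d}\Big\},\qquad e_j(N,p)=p^{-1/2}N^{-\beta/d}\,r_{j-1}^{\,s-j}\prod_{i=0}^{j-2}r_i^{\,\beta}.$$
Define
$$\mathcal E(N)=\max\Big\{N^{-s/d},\ \max_{j,p}e_j(N,p)\Big\},\qquad \rho(n,D)=\min_{N\ge1}\Big\{\mathcal E(N)^2+\frac Nn\Big\}.$$
If $k=0$, then $\mathcal E(N)=N^{-s/d}$. Call $(d,s,\beta)$ *critical* if
$$d/2\in\{i\beta:1\le i<k\}\cup\{s-j+(j-1)\beta:1\le j\le k\}.$$

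**Theorem 1.** For non-critical parameters, all $n\ge1$ and all $D\ge d$,
$$c\,\rho(n,D)\le R(n,D)\le C\rho(n,D).$$
For critical parameters the same holds with an extra factor $\log^2(2\min(n,D))$ on the right.

The upper bound is attained by a linear smoother that uses only the data and $s$. The lower bound holds even if $\phi$ is a known $C^\infty$ graph in $\mathcal C$, $Z$ is uniform and the noise is standard Gaussian.

The formula simplifies in three regimes.

**Corollary 2.**

**(a) Lipschitz or $C^1$ charts.** Let $\beta=1$ and $s\ne1+d/2$, and put
$$\kappa=\frac1s\Big[\Big(s-1-\frac d2\Big)_++\sum_{i=2}^k(s-i)\Big].$$
Then $R(n,D)\le C(D^\kappa/n)^{2s/(2s+d)}$ for all $n,D$. A matching lower bound holds when $n\ge D^{k(2s+d)/d}$.

**(b) Large $D$.** Let $s_*=\min(s,\,2\beta,\,\beta+d/2)$. If $D\ge n$, then $R(n,D)\ge c\,n^{-2s_*/(2s_*+d)}$. If $\min(s-1,\beta)\neq d/2$, a matching upper bound holds for all $n,D$.

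**(c) Large $n$.** If $\beta>1$, then $R(n,D)\asymp n^{-2s/(2s+d)}$ whenever $n\ge D^{C}$.

For example, a function with Lipschitz gradient on a Lipschitz curve ($s=2$, $d=\beta=1$) has $\mathcal E(N)=N^{-2}\min(D,N)^{1/2}$. Hence
$$R(n,D)\asymp\min\{D^{1/5}n^{-4/5},\ n^{-3/4}\}.$$
Counting the coefficients of an ambient local polynomial would give $D^k$ in place of $D^\kappa$ in (a). The true exponent satisfies $\kappa<k/2$ for every $s>1$.

We next treat the pointwise problem of [2]. Let $\gamma=\min(s,\beta)$, $h=n^{-1/(2\gamma+d)}$ and $\Phi(u)=(1,u,u^{\otimes2},\dots,u^{\otimes k})$. Define
$$\hat\theta=\arg\min_\theta\sum_{i:\,|X_i-x|\le h}\big(Y_i-\langle\theta,\Phi(X_i-x)\rangle\big)^2+|\theta|^2 .$$
Let $\tilde f(x)$ be the intercept $\hat\theta_0$, clipped to $[-1,1]$.

**Theorem 3.**

**(a)** For every regular design, every $f\in\mathcal F$ and every $x\in\phi([0,1]^d)$, including boundary points,
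$$\mathbb E(\tilde f(x)-f(x))^2\le Cn^{-2\gamma/(2\gamma+d)}.$$

**(b)** If $D\ge d+1$, no estimator improves this uniform bound by more than a constant factor.

**(c)** If $D\ge d+1$ and $1<\beta<s$, there are a fixed regular design and a fixed interior point at which the minimax risk over $\mathcal F$ is at least $n^{-2\beta/(2\beta+d)-o(1)}$ along a sequence $n\to\infty$.

For $\beta\ge s$, part (a) gives the Bickel–Li rate for every $s$, $n$ and $D$, with no smoothness assumption on the density. Part (c) shows that for $s>1$, an exact $C^1$ chart, as allowed in [2, 16], does not suffice for that rate to hold uniformly over $\mathcal F$. Section 6 also shows that the variance formula in [2] can fail without the penalty, even on a $C^\infty$ curve.

I do not close the logarithmic gap in the critical cases. The estimator in Theorem 1 solves a convex program for which I claim no efficient algorithm. The estimator in Theorem 3 requires one linear system of size at most $n$.

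The proofs use several classical tools: dyadic piecewise polynomial approximation [3], a leave-one-out argument in the style of Forster and Warmuth [6], the Kahane–Salem–Zygmund bound for random sign tensors, and the methods of Le Cam and Assouad [15]. The new ingredients are an expansion that uses a different spatial scale for each order of derivative, and a multiscale manifold showing that this is optimal.

## 2. An approximation theorem

Put
$$\bar{\mathcal E}(N)=N^{-s/d}+\sum_{j=1}^k\ \sum_{\substack{p\in\{1,2,4,\dots\}\\ p\le\min(D,N)}}e_j(N,p).$$

**Proposition 4.** Let $\phi\in\mathcal C$, let $\mu$ be a probability measure on $[0,1]^d$, and let $N\ge1$. There is a subspace $V\subset L^2(\mu)$ with $\dim V\le CN$ such that
$$\operatorname{dist}(f\circ\phi,V)\le C\bar{\mathcal E}(N)\qquad\text{for all }f\in\mathcal F.$$

**Proof.**

*Step 1: an exact expansion.* For $l\ge0$, let $\mathcal Q_l$ be the partition of $[0,1]^d$ into $2^{dl}$ dyadic cubes. Let $t_l$ be the centre of the cube of $\mathcal Q_l$ containing $t$. Let $\phi_l(t)$ be the degree-$b$ Taylor polynomial of $\phi$ at $t_l$, evaluated at $t$. For $l\ge1$ put $\Delta_l=\phi_l-\phi_{l-1}$. Taylor's theorem gives
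$$|\phi-\phi_l|\le C2^{-\beta l},\qquad|\Delta_l|\le C2^{-\beta l},\qquad\phi-\phi_l=\sum_{l'>l}\Delta_{l'}.$$

Let $T_x$ be the degree-$k$ Taylor polynomial of $f$ at $x$. Then
$$\|\nabla^jf(y)-\nabla^jT_x(y)\|\le|y-x|^{s-j},\qquad 0\le j\le k.\tag{1}$$
Put $P_{0,t}=T_{\phi(t_0)}$ and $P_{l,t}=T_{\phi(t_l)}-T_{\phi(t_{l-1})}$ for $l\ge1$. Define the symmetric $j$-linear forms
$$A_{j,l}(t)=\nabla^jP_{l,t}(\phi_l(t)).$$
On each cube of $\mathcal Q_l$, $A_{j,l}$ is a polynomial in $t$ of degree at most $(k-j)b$.

For $l\ge1$, the point $\phi_l(t)$ is within $C2^{-l}$ of both $\phi(t_l)$ and $\phi(t_{l-1})$. So (1) gives
$$\|A_{j,l}(t)\|\le C2^{-(s-j)l}.$$
The same bound holds for $l=0$, by (1) and $\|\nabla^jf\|\le1$.

By (1), $f(\phi(t))=\sum_{l\ge0}P_{l,t}(\phi(t))$. Expanding each polynomial about $\phi_l(t)$ gives
$$P_{l,t}(\phi(t))=\sum_{j=0}^k\frac1{j!}A_{j,l}(t)\big[(\phi(t)-\phi_l(t))^{\otimes j}\big].$$

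A *chain of order $j$*, for $0\le j\le k$, is a tuple of integers $\lambda=(l_0,\dots,l_j)$ with $0\le l_0<l_1\le\dots\le l_j$. Let $\omega(l_1,\dots,l_j)\le1$ be the reciprocal of the product of the factorials of the multiplicities of its arguments. By the multinomial theorem,
$$f\circ\phi=\sum_\lambda g_\lambda,\qquad g_\lambda=\omega(l_1,\dots,l_j)\,A_{j,l_0}[\Delta_{l_1},\dots,\Delta_{l_j}].\tag{2}$$
Moreover
$$|g_\lambda|\le C\alpha_\lambda,\qquad\alpha_\lambda=2^{-(s-j)l_0-\beta(l_1+\dots+l_j)}.\tag{3}$$
Since $s-j>0$, the series converges absolutely and uniformly.

*Step 2: terms represented exactly.* Call a position $a\in\{0,\dots,j\}$ of a chain *cheap* if $2^{dl_a}D^{j-a}\le N$. We show that the sum of $g_\lambda$ over all chains having a cheap position lies in a space $V_1$ of dimension at most $CN$ that does not depend on $f$.

Group these chains by $i=j-a$, where $a$ is the last cheap position. Necessarily $D^i\le N$. Let $L_i$ be the largest integer with $2^{dL_i}D^i\le N$. A chain in group $i$ consists of

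* a *head*: a chain $(l_0,\dots,l_a)$ with $a\le k-i$ and $l_a\le L_i$;
* a *tail*: integers $l'_1\le\dots\le l'_i$ with $2^{dl'_r}D^{i-r}>N$ for $1\le r\le i$.

Every nonempty tail has $l_1'>L_i$. Therefore any head followed by any tail is a chain in group $i$, and $\omega$ factors over the two parts. The sum over group $i$ is thus $\langle B_i(t),\Xi_i(t)\rangle$, where
$$B_i=\sum_{\text{heads}}\omega(l_1,\dots,l_a)\,A_{a+i,l_0}[\Delta_{l_1},\dots,\Delta_{l_a},\,\cdot\,,\dots,\cdot\,],$$
$$\Xi_i=\sum_{\text{tails}}\omega(l'_1,\dots,l_i')\,\Delta_{l'_1}\otimes\dots\otimes\Delta_{l'_i},\qquad \Xi_0=1.$$

The field $\Xi_i$ does not depend on $f$. The field $B_i$ has $D^i$ components, each a polynomial of degree at most $kb$ on every cube of $\mathcal Q_{L_i}$. Such fields form a space of dimension at most $C2^{dL_i}D^i\le CN$. Summing over $i\le k$ gives $V_1$.

*Step 3: the remaining terms.* From now on, consider only chains with no cheap position. Those of order $0$ have $2^{dl_0}>N$, so by (3) their sum is at most $CN^{-s/d}$ in absolute value.

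For a chain of order $j\ge1$, put
$$m_\lambda=\min_{0\le a<j}2^{dl_a}D^{j-1-a}.$$
Since no position is cheap,
$$m_\lambda\ge\max(1,N/D),\qquad 2^{dl_j}>N.\tag{4}$$
We bound the terms with $m_\lambda>N$ by (3).

Suppose $m_\lambda\le N$, and let $a$ attain the minimum. Write
$$g_\lambda=\langle B,\Delta_{l_{a+1}}\otimes\dots\otimes\Delta_{l_j}\rangle.$$
Here $B(t)$ is a $(j-a)$-linear form, polynomial of degree at most $kb$ on each $Q\in\mathcal Q_{l_a}$. It satisfies $\|B(t)\|\le C\alpha'$, where $\alpha'=2^{-(s-j)l_0-\beta(l_1+\dots+l_a)}$. Summing over basis vectors in all arguments but the last gives
$$|B(t)|^2\le D^{j-a-1}\|B(t)\|^2.$$

Lagrange interpolation on a fixed interior tensor grid, rescaled to $Q$, gives $B(t)=\sum_\nu L_{Q,\nu}(t)B(t_{Q,\nu})$ on $Q$. There are at most $C$ nodes, and $|L_{Q,\nu}|\le C$ on $Q$. Hence $g_\lambda(t)=\langle\theta_\lambda,F_\lambda(t)\rangle$, where
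$$\theta_\lambda=\big(B(t_{Q,\nu})\big)_{Q,\nu},\qquad F_\lambda=\big(1_QL_{Q,\nu}\,\Delta_{l_{a+1}}\otimes\dots\otimes\Delta_{l_j}\big)_{Q,\nu}.$$
The map $F_\lambda$ does not depend on $f$, and
$$|\theta_\lambda|\le C\sqrt{m_\lambda}\,\alpha',\qquad|F_\lambda(t)|\le C\alpha_\lambda/\alpha'.$$

Rescale $\theta_\lambda$ and $F_\lambda$ by reciprocal constants, independent of $f$, so that both squared norms are at most $C\sqrt{m_\lambda}\,\alpha_\lambda$. Taking the Hilbert direct sum over $\lambda$, we obtain
$$\sum_{m_\lambda\le N}g_\lambda(t)=\langle\theta,F(t)\rangle,\qquad|\theta|^2,\ |F(t)|^2\le S:=C\sum_{m_\lambda\le N}\sqrt{m_\lambda}\,\alpha_\lambda.$$

The operator $\theta\mapsto\langle\theta,F(\cdot)\rangle\in L^2(\mu)$ has squared Hilbert–Schmidt norm $\int|F|^2d\mu\le S$. Its $(N+1)$-st singular value is therefore at most $\sqrt{S/N}$. Let $V_2$ be the span of its first $N$ left singular vectors. The last displayed sum is within $S/\sqrt N$ of $V_2$. With $V=V_1+V_2$,
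$$\operatorname{dist}(f\circ\phi,V)\le CN^{-s/d}+C\sum_\lambda\alpha_\lambda\min(1,m_\lambda/N)^{1/2},\tag{5}$$
where the sum runs over chains of positive order with no cheap position.

*Step 4: summation.* Let $p_\lambda$ be the largest power of two not exceeding $\max(1,N/m_\lambda)$. By this definition and (4),
$$p_\lambda\le\min(D,N),\qquad \min(1,m_\lambda/N)\le1/p_\lambda,\qquad m_\lambda>N/(2p_\lambda).$$
Consequently every chain of order $j$ with $p_\lambda=p$ satisfies
$$2^{-l_a}\le2r_{j-1-a}\quad(0\le a<j),\qquad2^{-l_j}\le N^{-1/d}.$$
Summing one geometric series for each $l_a$, these chains contribute at most
$$Cp^{-1/2}\,r_{j-1}^{\,s-j}\,r_{j-2}^{\,\beta}\cdots r_0^{\,\beta}\,N^{-\beta/d}=Ce_j(N,p)$$
to (5). Summing over $j$ and $p$ completes the proof. ∎

## 3. An estimator that does not know the manifold

For $\mathbf x=(x_0,\dots,x_n)$, write $f(\mathbf x)=(f(x_i))_{i=0}^n$. Let $W(\mathbf x)$ minimize
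$$\Lambda(W;\mathbf x)=\sup_{f\in\mathcal F}|(W-I)f(\mathbf x)|^2+|W|^2$$
over real $(n+1)\times(n+1)$ matrices.

The objective is jointly continuous, and strongly convex in $W$. The minimizer is therefore unique, and comparison with $W=0$ gives $|W(\mathbf x)|^2\le n+1$. It follows that $W(\mathbf x)$ is continuous in $\mathbf x$ and equivariant under permutations of the points. Define
$$\hat f(x)=\sum_{i=1}^nW_{0i}(x,X_1,\dots,X_n)\,Y_i.$$

**Proposition 5.** For every $N\ge1$,
$$\mathbb E\int(\hat f-f)^2dP_X\le C\big(\bar{\mathcal E}(N)^2+N/n\big).$$

**Proof.** Let $X_0=\phi(Z_0)$ be an independent test point. Put $\mathbf X=(X_0,\dots,X_n)$, $W=W(\mathbf X)$ and $v=(W-I)f(\mathbf X)$. Then
$$\hat f(X_0)-f(X_0)=v_0-W_{00}f(X_0)+\sum_{i=1}^nW_{0i}\xi_i.$$
Since $|f|\le1$, the conditional mean square given $Z_0,\dots,Z_n$ is at most $2v_0^2+2\sum_{i=0}^nW_{0i}^2$.

By exchangeability and equivariance, the expectation of this quantity is unchanged if row $0$ is replaced by any other row. Averaging over rows gives
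$$\mathbb E(\hat f(X_0)-f(X_0))^2\le\frac2{n+1}\,\mathbb E\,\Lambda(W;\mathbf X).$$

Apply Proposition 4 to the empirical measure of $Z_0,\dots,Z_n$. Let $\Pi$ be the orthogonal projection onto the resulting subspace of $\mathbb R^{n+1}$. Since $|\Pi|^2=\operatorname{rank}\Pi$,
$$\Lambda(W;\mathbf X)\le\Lambda(\Pi;\mathbf X)\le C(n+1)\bar{\mathcal E}(N)^2+CN.\qquad∎$$

The same estimator works when the support is covered by finitely many charts. Assign each of the $n+1$ points to one chart and take the direct sum of the subspaces. The constant then also depends on the number of charts.

## 4. The lower bound

In this section $Z$ is uniform and the noise is independent standard Gaussian. We use three elementary facts.

**Scaling.** Let $g$ be a smooth map between Euclidean spaces, $\alpha>0$ and $0<h\le1$. Suppose $\|\nabla^rg\|\le Ah^{\alpha-r}$ for $0\le r\le\lceil\alpha\rceil$. Then all derivatives of order at most $m=\lceil\alpha\rceil-1$ are bounded by $A$, and
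$$\|\nabla^mg(x)-\nabla^mg(x')\|\le Ah^{\alpha-m}\min(2,|x-x'|/h)\le2A|x-x'|^{\alpha-m}.\tag{6}$$

**Two-point bound.** Fix $\phi$, and suppose that $g_\pm=f_\pm\circ\phi$ satisfy $n\int(g_+-g_-)^2\le1$. The two laws of the sample have Kullback–Leibler divergence at most $1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. Hence, for any seminorm $\|\cdot\|_*$ and any estimator $\hat g$,
$$\mathbb E_+\|\hat g-g_+\|_*^2+\mathbb E_-\|\hat g-g_-\|_*^2\ge\tfrac14\|g_+-g_-\|_*^2.\tag{7}$$

**A bound on $e_j$.** Put $\sigma_j=(j-1)(s-j)+\beta(j-1)(j-2)/2$. Dropping the truncation in $r_i$ gives
$$e_j(N,p)\le N^{-(s+j(\beta-1))/d}\,D^{\sigma_j/d}\,p^{(s-j+(j-1)\beta)/d-1/2},\tag{8}$$
with equality when $N\ge D^j$.

**Proposition 6.** For every $N\ge1$,
$$R(n,D)\ge c\min\{\mathcal E(N)^2,\ N/n\}.$$
This holds even for a known $C^\infty$ graph $\phi\in\mathcal C$.

**Proof.** First suppose $D\ge d+k$, and fix $1\le j\le k$ and $p\in[1,\min(D,N)]$. Steps 1–4 prove the bound with $e_j(N,p)$ in place of $\mathcal E(N)$.

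*Step 1: scales.* Let $q\ge0$ be the largest integer with $d+k2^{dq}\le D$. Put
$$l_j=\lfloor d^{-1}\log_2N\rfloor,\qquad v=\min\{q,\lfloor d^{-1}\log_2p\rfloor\},$$
$$l_a=\max\{0,\ l_j-v-(j-1-a)q\}\qquad(0\le a<j).$$
Set $D'=2^{dq}\asymp D$, $N'=2^{dl_j}\asymp N$, $p'=2^{dv}\asymp p$ and $h=2^{-l_0}$. Then $0\le l_a-l_{a-1}\le q$ for $1\le a\le j$, $l_j-l_{j-1}=v$, and
$$2^{-l_a}\asymp r_{j-1-a}\qquad(0\le a<j).\tag{9}$$

Fix a smooth $\psi$ with $0\le\psi\le1$ and compact support in $(0,1)^d$, equal to $1$ on a set of measure at least $1-1/(2k+2)$. Let $\psi_Q$ be its rescaling to the cube $Q$, and put
$$\Psi=\prod_{a=0}^j\ \sum_{Q\in\mathcal Q_{l_a}}\psi_Q.$$
By a union bound, $\int\Psi^2\ge1/2$.

*Step 2: the manifold.* For $1\le a\le j$ and $Q\in\mathcal Q_{l_a}$, choose a unit vector $u_{a,Q}\in\mathbb R^{D'}$ as follows.

* For $a<j$, use standard basis vectors, with distinct vectors for distinct cubes inside the same cube of $\mathcal Q_{l_{a-1}}$. This is possible because there are at most $D'$ such cubes.
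* For $a=j$, each $S\in\mathcal Q_{l_{j-1}}$ contains $p'$ cubes $Q\in\mathcal Q_{l_j}$. Assign them disjoint blocks of $D'/p'$ coordinates. On its block, $u_{j,Q}$ has entries $\pm\sqrt{p'/D'}$, and it is zero elsewhere.

All signs in the second case are independent and uniform. Denote their collection by $\eta$. Define
$$y_a(t)=\delta2^{-\beta l_a}\sum_{Q\in\mathcal Q_{l_a}}\psi_Q(t)u_{a,Q},\qquad\phi_\eta(t)=(t,y_1(t),\dots,y_j(t),0).$$
Within each sum the supports are disjoint. By (6), a small constant $\delta>0$ ensures $\phi_\eta\in\mathcal C$ for every $\eta$. Since $\beta\ge1$, we may also ensure $|(y_1(t),\dots,y_j(t))|\le h$.

*Step 3: the functions.* For $Q\in\mathcal Q_{l_j}$, let $Q_a\in\mathcal Q_{l_a}$ be the cube containing $Q$. Put
$$\mathbf u_Q=u_{1,Q_1}\otimes\dots\otimes u_{j,Q_j}.$$
Within each $U\in\mathcal Q_{l_0}$, the tensors $\mathbf u_Q$ with $Q\subset U$ have disjoint coordinate supports, so they are orthonormal. For signs $\epsilon=(\epsilon_Q)_{Q\in\mathcal Q_{l_j}}$, set
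$$A_U=(p')^{-1/2}\sum_{Q\subset U}\epsilon_Q\mathbf u_Q.$$

For fixed $\epsilon$ and random $\eta$, the nonzero entries of $A_U$ are independent uniform signs divided by $\sqrt{D'}$. For unit vectors $z_1,\dots,z_j$, Hoeffding's inequality gives
$$\mathbb P\big(|A_U[z_1,\dots,z_j]|>C_0\big)\le2e^{-D'C_0^2/2}.$$
The unit sphere has a $1/(2j)$-net with at most $(1+4j)^{D'}$ points. The norm $\|A_U\|$ is at most twice the maximum over $j$-tuples from this net. Thus, for a large constant $C_0$,
$$\mathbb P(\|A_U\|>2C_0)\le2(1+4j)^{jD'}e^{-D'C_0^2/2}\le\tfrac14.\tag{10}$$

Call $U$ *good* if $\|A_U\|\le2C_0$. Fix a smooth compactly supported $\chi:\mathbb R\to\mathbb R$ equal to $1$ on $[0,1]$. For $y=(y_1,\dots,y_j)$, define
$$f_{\epsilon,\eta}(t,y)=\vartheta h^s\sum_{U\text{ good}}\psi_U(t)\,\chi(|y|^2/h^2)\,A_U[y_1/h,\dots,y_j/h].$$
This function does not depend on the unused coordinates of $\mathbb R^D$.

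For good $U$, the derivatives of $y\mapsto\chi(|y|^2)A_U[y_1,\dots,y_j]$ up to order $k+1$ have operator norm at most $C$. This follows from the product and chain rules, because $|y|\le C$ on the support. The $\psi_U$ have disjoint supports. Therefore (6) gives $f_{\epsilon,\eta}\in\mathcal F$ whenever $0<\vartheta\le c$.

If $U$ is good and $t\in Q\subset U$, orthonormality gives
$$f_{\epsilon,\eta}(\phi_\eta(t))=\tau\epsilon_Q\Psi(t),\qquad\tau=\vartheta\,\delta^j(p')^{-1/2}h^{s-j}\prod_{a=1}^j2^{-\beta l_a}.\tag{11}$$
By (9), $\tau\asymp\vartheta e_j(N,p)$. We can therefore choose $\vartheta$ so that
$$c\min\{e_j(N,p)^2,\ N/n\}\le\tau^2\le N'/(4n).$$

*Step 4: testing.* Draw $\epsilon$ uniformly and independently of $\eta$. The estimator may depend on $\eta$. Fix $Q\subset U$, and let $\epsilon^Q$ be $\epsilon$ with the sign at $Q$ flipped.

By (10), with probability at least $1/2$ the cube $U$ is good for both $\epsilon$ and $\epsilon^Q$. In that case, by (11), the two functions of $t$ differ by $\pm2\tau\Psi1_Q$. Since $4n\tau^2/N'\le1$, inequality (7) applies with the $L^2(Q)$ norm. The two risks on $Q$ then sum to at least $\tau^2\int_Q\Psi^2$.

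The pairs $(\epsilon,\eta)$ and $(\epsilon^Q,\eta)$ have the same law. Hence the average risk on $Q$ is at least $\frac14\tau^2\int_Q\Psi^2$. Summing over $Q$, the average integrated risk is at least $\tau^2/8$. In particular, for some $\eta$ the minimax risk with known chart $\phi_\eta$ is at least $\tau^2/8$.

*Step 5: the term $N^{-s/d}$.* For any $D\ge d$, take $\phi(t)=(t,0)$, $l_0=\lfloor d^{-1}\log_2N\rfloor$ and
$$f_\epsilon=\vartheta2^{-sl_0}\sum_{Q\in\mathcal Q_{l_0}}\epsilon_Q\psi_Q(t).$$
These functions belong to $\mathcal F$ for $\vartheta\le c$, by (6). Step 4, with $j=0$ and every cube good, gives the bound $c\min\{N^{-2s/d},N/n\}$.

Finally, if $D<d+k$, then (8) gives $\mathcal E(N)\le CN^{-s/d}$, so Step 5 alone suffices. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Note that $\mathcal E(N)\le1=\mathcal E(1)$. Let $N_*$ be the least $N$ with $\mathcal E(N)^2\le N/n$. Then $\rho(n,D)\le2N_*/n$.

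If $N_*\ge2$, Proposition 6 with $N=N_*-1$ gives $R\ge cN_*/n$. If $N_*=1$, then $n=1$ and we use $N=1$. This proves the lower bound.

For the upper bound, consider $p\mapsto e_j(N,p)$ on $[1,\min(D,N)]$. On this interval $r_0=(p/N)^{1/d}$ and $r_0\le r_1\le\cdots$. So the function is piecewise a power of $p$, with at most $j$ pieces. The possible exponents are
$$\frac{i\beta}d-\frac12\quad(1\le i<j)\qquad\text{and}\qquad\frac{s-j+(j-1)\beta}d-\frac12.$$

For non-critical parameters none of these vanishes. The dyadic sum over each piece is then geometric, so $\bar{\mathcal E}(N)\le C\mathcal E(N)$. For all parameters, counting terms gives $\bar{\mathcal E}(N)\le C\log(2\min(D,N))\,\mathcal E(N)$.

A minimizer in the definition of $\rho$ satisfies $N\le n+1$, by comparison with $N=1$. Applying Proposition 5 at this $N$ finishes the proof. ∎

**Proof of Corollary 2.**

(a) For $\beta=1$ we have $\sigma_j=\sum_{i=2}^j(s-i)\le\sigma_k$. The exponent of $p$ in (8) is $(s-1)/d-1/2\ne0$. Summing over dyadic $p\le D$ gives
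$$\bar{\mathcal E}(N)\le C(D^\kappa/N)^{s/d}.$$
If $N\ge D^k$, then $\mathcal E(N)\ge(D^\kappa/N)^{s/d}$. For $k\ge1$ this follows from equality in (8), with $j=k$ and $p\in\{1,D\}$. For $k=0$ it holds because $\kappa=0$.

Apply Propositions 5 and 6 with $N=\lceil D^{2s\kappa/(2s+d)}n^{d/(2s+d)}\rceil$. This $N$ is at least $D^k$ under the stated condition on $n$.

(b) Suppose $k\ge1$ and put $g=\min(s-1,\beta)$. Note that $g=s-1$ if $k=1$. Bounding $r_i\le1$ for $i\ge1$ gives
$$\max_je_j(N,p)\le p^{-1/2}N^{-\beta/d}(p/N)^{g/d},$$
with equality if $D\ge N$. The right side equals $N^{-(\beta+g)/d}$ at $p=1$ and $N^{-(\beta+d/2)/d}$ at $p=N$. Also $\min(s,\beta+g,\beta+d/2)=s_*$.

Hence $\mathcal E(N)=N^{-s_*/d}$ when $D\ge N$. If $g\ne d/2$, then $\bar{\mathcal E}(N)\le CN^{-s_*/d}$ for every $D$. Both statements are immediate when $k=0$. Apply Propositions 5 and 6 with $N=\lceil n^{d/(2s_*+d)}\rceil\le n$.

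(c) By (8), $\bar{\mathcal E}(N)\le N^{-s/d}\big(1+CD^CN^{-(\beta-1)/d}\big)$. Apply Propositions 5 and 6 with $N=\lceil n^{d/(2s+d)}\rceil$. ∎

## 6. Pointwise estimation

**Proof of Theorem 3(a).** Write $x=\phi(z)$, $u_i=X_i-x$, $\mathcal I=\{i:|u_i|\le h\}$ and $M=nh^d=h^{-2\gamma}$.

The ridge intercept is $\sum_{i\in\mathcal I}w_iY_i$, where $w=(I+\Gamma)^{-1}\mathbf 1$ and $\Gamma_{ii'}=\sum_{j=0}^k\langle u_i,u_{i'}\rangle^j$. Equivalently, $w$ minimizes
$$J(w)=|w|^2+\Big|\sum_{i\in\mathcal I}w_i\Phi(u_i)-\Phi(0)\Big|^2.$$

*A good event.* Choose a cube $U\subset[0,1]^d$ of side $h/(K\sqrt d)$ containing $z$. Then $Z_i\in U$ implies $i\in\mathcal I$, and $i\in\mathcal I$ implies $|Z_i-z|\le Kh$.

Let $\pi(t)$ list a basis of the $d$-variate polynomials of degree at most $kb$, orthonormal for the uniform probability measure on $U$. By scaling, $|\pi|\le C$ on $U$. Put
$$H=\sum_{Z_i\in U}\pi(Z_i)\pi(Z_i)^\top.$$
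The density bounds give $\mathbb EH\succeq cMI$ and $\mathbb E|H-\mathbb EH|^2\le CM$. The count $\#\mathcal I$ is binomial with mean at most $CM$. By Chebyshev's inequality, after adjusting constants,
$$H\succeq cMI,\qquad\#\mathcal I\le CM\tag{12}$$
with probability at least $1-C/M$. Because of clipping, the complementary event contributes at most $C/M$ to the risk. We now condition on a design satisfying (12).

*Comparison weights.* Let $P(t)$ be the degree-$b$ Taylor polynomial of $\phi-x$ at $z$. Then $P(z)=0$ and
$$|u_i-P(Z_i)|\le Ch^\beta\qquad(i\in\mathcal I).\tag{13}$$
Put $w_i^*=\pi(z)^\top H^{-1}\pi(Z_i)1_{\{Z_i\in U\}}$. These weights reproduce the value at $z$ of every polynomial of degree at most $kb$. In particular,
$$\sum_iw_i^*\Phi(P(Z_i))=\Phi(0).$$
Also $|w^*|^2=\pi(z)^\top H^{-1}\pi(z)\le C/M$, so $\sum_i|w_i^*|\le C$ by (12).

On a ball of fixed radius, $\Phi$ is Lipschitz with a constant independent of $D$. Using (13), we obtain
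$$J(w)\le J(w^*)\le C/M+Ch^{2\beta}\le C/M.$$
The conditional variance of the intercept is therefore at most $|w|^2\le C/M$. By (12) we also have $\sum_i|w_i|\le C$.

*Bias.* Let $\Pi$ be the orthogonal projection onto the span of the coefficients of $P$. Its rank is at most $C$, and (13) gives $|u_i-\Pi u_i|\le Ch^\beta$.

We can write $T_x(x+\Pi u)=\langle\theta,\Phi(u)\rangle$, where $\theta_j=\nabla^jf(x)[\Pi\,\cdot,\dots,\Pi\,\cdot]/j!$. The rank bound gives $|\theta|\le C$. The polynomial $T_x$ is $C$-Lipschitz on the unit ball about $x$. Together with (1), this gives
$$|f(X_i)-\langle\theta,\Phi(u_i)\rangle|\le h^s+Ch^\beta\qquad(i\in\mathcal I).$$
Since $\langle\theta,\Phi(0)\rangle=f(x)$,
$$\Big|\sum_iw_if(X_i)-f(x)\Big|\le|\theta|\sqrt{J(w)}+Ch^\gamma\sum_i|w_i|\le Ch^\gamma.$$
Clipping cannot increase the error, so the risk is at most $Ch^{2\gamma}$. ∎

For the lower bounds, take $Z$ uniform and the noise standard Gaussian. Write $(t,y)\in\mathbb R^d\times\mathbb R$ for the first $d+1$ coordinates, and let $z_0$ be the centre of $[0,1]^d$. Fix a smooth $\zeta:\mathbb R^d\to[0,1]$ equal to $1$ on $\{|u|\le1/4\}$ and to $0$ on $\{|u|\ge1/2\}$. Put $\zeta_\ell(t)=\zeta((t-z_0)/\ell)$.

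**Proof of Theorem 3(b).** If $s\le\beta$, take $\phi(t)=(t,0)$ and $f=ch^s\zeta_h(t)$. If $\beta<s$, take $\phi(t)=(t,ch^\beta\zeta_h(t),0)$ and $f=\frac12\sin y$.

In both cases (6) gives $f\in\mathcal F$ and $\phi\in\mathcal C$ for small $c$, and the design is regular. Moreover
$$f(\phi(z_0))\asymp h^\gamma,\qquad n\int(f\circ\phi)^2\le nh^{2\gamma+d}=1.$$
Apply (7) to $f$ and $0$, with the seminorm $g\mapsto|g(z_0)|$. ∎

**Proof of Theorem 3(c).** For $r\ge1$, put
$$\ell_r=4^{-r!},\qquad g_r=\delta\sum_{i\ge r}\ell_i^\beta\zeta_{\ell_i},\qquad \phi(t)=(t,g_1(t),0).$$
The series converges in $C^b$, and $b\ge1$. The $b$-th derivatives of its terms are supported in disjoint annuli. At any pair of points, at most two of them are therefore nonzero. Thus (6) gives $\phi\in\mathcal C$ for small $\delta$.

Let $r\ge2$. On the ball $|t-z_0|\le\ell_{r-1}/4$ we have $g_1=c_r+g_r$ for a constant $c_r$. Put $h_r=\ell_{r-1}/2$ and
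$$f_r(t,y)=c\,h_r^s\,\zeta_{h_r}(t)\sin\big((y-c_r)/h_r\big).$$
By (6), $f_r\in\mathcal F$.

For small $\delta$ we have $0\le g_r\le g_r(z_0)\le h_r$. So $f_r\circ\phi=c\,h_r^s\zeta_{h_r}\sin(g_r/h_r)$ is nonnegative and vanishes outside a set of measure at most $\ell_r^d$. Its maximum is attained at $z_0$ and equals
$$a_r\asymp h_r^{s-1}\ell_r^\beta\asymp\ell_r^{\beta+(s-1)/r}.$$
At sample size $n_r=\lfloor a_r^{-2}\ell_r^{-d}\rfloor$, apply (7) to $f_r$ and $0$. The minimax risk at $\phi(z_0)$ is at least $a_r^2/8=n_r^{-2\beta/(2\beta+d)-o(1)}$. ∎

**Why the penalty is needed.** Take the last chart with $d=1$ and $D=2$, and replace the amplitudes $\ell_i^\beta$ by $e^{-1/\ell_i}$. The curve is now $C^\infty$. Let $n=\ell_r^{-2}$ and $h=n^{-1/5}$, so that $h\le\ell_{r-1}/4$ for large $r$.

Consider unpenalized local linear regression at $\phi(z_0)$, with a kernel supported in the unit ball. Whenever it is defined, its weights reproduce affine functions. Applied to $y-c_r$, this gives $\sum_iw_ig_r(Z_i)=g_r(z_0)$. Since $0\le g_r\le g_r(z_0)$, it follows that
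$$\sum_{|Z_i-z_0|\le\ell_r/2}|w_i|\ge1.$$
With probability tending to one, this sum has at most $2n\ell_r=2\sqrt n$ terms. By Cauchy–Schwarz, the conditional variance is then at least $1/(2\sqrt n)$. This is of larger order than the value $1/(nh)=n^{-4/5}$ stated in [2, Theorem 2.1]. On the same curve, the penalized estimator has risk $O(n^{-4/5})$, by Theorem 3(a) with $s=\beta=2$.

## References

1. A. Aswani, P. Bickel, C. Tomlin. Regression on manifolds: estimation of the exterior derivative. *Ann. Statist.* 39 (2011).
2. P. J. Bickel, B. Li. Local polynomial regression on unknown manifolds. *IMS Lecture Notes Monogr. Ser.* 54 (2007), 177–186.
3. M. Š. Birman, M. Z. Solomjak. Piecewise polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sb.* 73 (1967).
4. M. Chen, H. Jiang, W. Liao, T. Zhao. Nonparametric regression on low-dimensional manifolds using deep ReLU networks: function approximation and statistical recovery. arXiv:1908.01842.
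5. M.-Y. Cheng, H.-T. Wu. Local linear regression on manifolds and its geometric interpretation. *J. Amer. Statist. Assoc.* 108 (2013).
6. J. Forster, M. K. Warmuth. Relative expected instantaneous loss bounds. *J. Comput. System Sci.* 64 (2002).
7. T. Hamm, I. Steinwart. Adaptive learning rates for support vector machines working on data with low intrinsic dimension. *Ann. Statist.* 49 (2021).
8. Y. Jiao, G. Shen, Y. Lin, J. Huang. Deep nonparametric regression on approximate manifolds: nonasymptotic error bounds with polynomial prefactors. *Ann. Statist.* 51 (2023).
9. M. Kohler, S. Langer, U. Reif. Estimation of a regression function on a manifold by fully connected deep neural networks. *J. Statist. Plann. Inference* 222 (2023).
10. S. Kpotufe, V. Garg. Adaptivity to local smoothness and dimension in kernel regression. *NeurIPS* (2013).
11. Z. Lin, F. Yao. Functional regression on the manifold with contamination. *Biometrika* 108 (2021), 167–181.
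12. T. Nagler, S. Langer. Optimal neural network approximation of smooth compositional functions on sets with low intrinsic dimension. arXiv:2602.03539.
13. R. Nakada, M. Imaizumi. Adaptive approximation and generalization of deep neural network with intrinsic dimensionality. *J. Mach. Learn. Res.* 21 (2020).
14. T. Tang, N. Wu, X. Cheng, D. Dunson. Adaptive Bayesian regression on data with low intrinsic dimensionality. arXiv:2407.09286.
15. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
16. Y. Wang, N. Deb, D. Mukherjee. Phase transition in nonparametric minimax rates for covariate shifts on approximate manifolds. arXiv:2507.00889.
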